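\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\title{A short proof of global regularity and large-time behavior for the viscous Saint-Venant system and the compressible Navier--Stokes equations with BD viscosities under spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

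\begin{abstract}
Huang, Meng and Zhang proved that the viscous Saint-Venant system in a disk has a global classical solution for arbitrarily large radial data away from vacuum, and that this solution tends to equilibrium. They obtained corresponding results in two and three dimensions for the viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$ with $\alpha<1$. We give one short proof of all these results. We estimate the velocity and the effective velocity together and dispose of the pressure by a pointwise inequality. A single application of Gronwall's inequality then bounds $\nabla\log\rho$ in $L^{1/(1-\alpha)}$, which is $L^\infty$ in the shallow water case. The upper and lower bounds of the density follow together and are independent of time.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous barotropic fluid in dimension $N=2,3$, with density $\rho$ and velocity $\bu$, is governed by
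\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\dv(\mu(\rho)\mathbb D\bu)+\nabla(\lambda(\rho)\dv\bu),
\end{cases}
\end{equation}
where $\gamma>1$ and $\mathbb D\bu$ is the symmetric part of $\nabla\bu$. We take
\[
\mu(\rho)=\rho^\alpha,\qquad\lambda(\rho)=(\alpha-1)\rho^\alpha .
\]
The case $N=2$, $\alpha=1$, $\gamma=2$ is the viscous Saint-Venant system.

These coefficients satisfy the relation $\lambda=\rho\mu'-\mu$, under which the Bresch--Desjardins (BD) entropy controls a derivative of the density \cite{BD,BDL}. Mellet--Vasseur \cite{MV} combined this entropy with higher integrability of the velocity. Global weak solutions were constructed by Guo--Jiu--Xin \cite{GJX} for radial data, and by Li--Xin \cite{LX} and Vasseur--Yu \cite{VY} for general data. In one dimension, Haspot \cite{Has} obtained global strong solutions by estimating the effective velocity.

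For smooth radial flows, the difficulty is to exclude concentration and vacuum at the center. Zhang \cite{Zhang} did this in a ball for $\alpha<1$ close to $1$. Huang--Meng--Zhang \cite{HMZ} reached $\alpha>1/2$ for $N=2$ and $\alpha>0.686$ for $N=3$, and settled the endpoint $\alpha=1$ for $N=2$, $\gamma\ge3/2$. At the endpoint, and for a range of exponents with $\alpha<1$, they also proved time-independent density bounds and convergence to equilibrium. The Cauchy problem was treated by Chen--Zhang--Zhu \cite{CZZ1,CZZ2}. The admissible exponents were then enlarged by Gu--Huang \cite{GH}, Lei \cite{Lei}, Lei--Liang \cite{LL} and Huang--Meng \cite{HM}. The last paper covers $(N-1)/N<\alpha\le1$, with $\gamma\le6\alpha-3$ if $N=3$. In two dimensions, Huang--Lei--Meng \cite{HLM} allowed swirl, and Li \cite{Li} removed the BD relation.

Both the original proof \cite{HMZ} and the recent one \cite{HM} bound the density in three stages. A velocity moment gives the upper bound. A second argument gives a lower bound on finite time intervals. Finally, convergence to equilibrium makes that lower bound uniform. The purpose of this paper is to replace the three stages by one estimate, valid for both dimensions and for both $\alpha<1$ and $\alpha=1$. Our contribution is the proof, and we claim no new exponents.

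We work in the ball $\Omega=B_R\subset\mathbb R^N$ with
\begin{equation}\label{IB}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad\bu|_{\partial\Omega}=0,
\end{equation}
and consider radial solutions, that is, $\rho=\rho(r,t)$ and $\bu=u(r,t)\,x/r$ with $r=|x|$.

Section 2 states the theorem, explains the proof and identifies its sources. Section 3 proves the theorem. The routine local theory is carried out in the Appendix, so that only standard linear theory is quoted.

\section{Main results}

We write $\dot f=f_t+\bu\cdot\nabla f$, $\int f=\int_\Omega f\,dx$, $\norm{f}_p=\norm{f}_{L^p(\Omega)}$ and $\bar\rho=|\Omega|^{-1}\int\rho_0$.

\begin{defi}\label{def}
A radial solution of \eqref{NS}--\eqref{IB} with $\rho>0$ on $\overline\Omega\times[0,T]$ is strong on $[0,T]$ if
\[
\rho\in C([0,T];H^3),\qquad\bu\in L^2(0,T;H^3)\cap H^1(0,T;H^1_0).
\]
It is classical on $[\tau,T]$ if, in addition,
\[
\begin{cases}
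\rho_t\in C([\tau,T];H^2),\quad\bu\in C([\tau,T];H^1_0\cap H^3)\cap L^2(\tau,T;H^4),\\
\bu_t\in L^\infty(\tau,T;H^1_0)\cap L^2(\tau,T;H^2),\quad\bu_{tt}\in L^2(\tau,T;L^2).
\end{cases}
\]
\end{defi}

For $\tau=0$ this is the class of classical solutions in \cite{HMZ}. Every strong solution satisfies $\bu\in C([0,T];H^2)$ and, by the equations, $(\rho_t,\bu_t)\in C([0,T];H^1\times L^2)$. We denote by $\bu_1$ the value of $\bu_t(0)$ computed from \eqref{NS} and the data.

\begin{thm}[Global classical solutions and large-time behavior]\label{main}
Suppose that one of the following holds:
\begin{align}
&N=2,\qquad\tfrac12<\alpha\le1,\qquad\gamma>1;\label{R2}\\
&N=3,\qquad0.677\le\alpha\le1,\qquad1<\gamma<6\alpha-3.\label{R3}
\end{align}
Let $(\rho_0,\bu_0)\in H^3(\Omega)$ be radial, with $\min_{\overline\Omega}\rho_0>0$ and $\bu_0|_{\partial\Omega}=0$. Then \eqref{NS}--\eqref{IB} has a unique global strong solution. It is classical on $[\tau,T]$ whenever $0<\tau<T$, and it is classical on $[0,T]$ if and only if
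\begin{equation}\label{comp}
\bu_1|_{\partial\Omega}=0.
\end{equation}
There is a constant $C$ such that
\begin{equation}\label{bounds}
C^{-1}\le\rho(x,t)\le C\qquad\text{for all }x\in\overline\Omega,\ t\ge0,
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big(\norm{\rho-\bar\rho}_{C(\overline\Omega)}+\norm{\nabla\rho}_2+\norm{\nabla\bu}_2+\norm{\nabla^2\bu}_2\Big)=0.
\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{main} contains Theorems 2.1, 2.2 and 2.3 of \cite{HMZ}, the last of which is the Saint-Venant theorem. For $N=2$ this is immediate. For $N=3$ those theorems require $\alpha>0.686$, and their upper bounds for $\gamma$ are $3\alpha-1$ and $6\alpha-3+\frac{3-5\alpha}{2n}$ with some $n>1$. Both are smaller than $6\alpha-3$. We do not address the separate results of \cite{HMZ} on weak solutions.
\end{rmk}

\begin{rmk}\label{necessary}
Condition \eqref{comp} is not written in \cite{HMZ}, but the solution class used there forces it: a classical solution on $[0,T]$ has $\bu_t\in C([0,T];H^1_0)$ by interpolation. It fails, for example, for $\rho_0=1+|x|^2$, $\bu_0=0$, and it is assumed explicitly in \cite{HLM,HM,Li}. We use it only for the regularity at $t=0$.
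\end{rmk}

Let us describe the proof. In terms of the effective velocity $\bw=\bu+\rho^{-1}\nabla\rho^\alpha$, the pressure force is $\rho k(\bu-\bw)$ with $k=\frac\gamma\alpha\rho^{\gamma-\alpha}$. We keep it in this form and do not integrate it by parts. In the joint $L^p$ estimate of $\bu$ and $\bw$ it contributes at most $2\rho k|u|^p$, for every $p$. The viscosity supplies a damping term $\kappa\rho^\alpha|u|^p/r^2$. The damping dominates near the center and wherever the density is small. At all other points $u^2$ is bounded by the energy dissipation, which is integrable in time. The estimate therefore closes uniformly in $t$ and $p$, before any global bound on $\rho$ is known. We may thus go directly to $p=1/(1-\alpha)$, where it controls $\nabla\log\rho$ without a weight.

Several ingredients come from earlier work. The moments of $\bu$ and $\bw$, the quadratic form \eqref{Q}, the use of the weighted quantity $r^2\rho^{\gamma+1-2\alpha}$, and the limit $p\to\infty$ for $\alpha=1$ all appear in \cite{HMZ}. The radial bound \eqref{radial} is stated in this form in \cite[Lemma 2.3]{HM}. The estimate closest to ours is \cite[Lemma 2.4]{HM}. It controls the growth of a joint moment by the dissipation, but it is restricted to orders at most $4$ and treats the pressure by a cut-off and integration by parts. The order $1/(1-\alpha)$ is used in \cite{HLM} for a one-sided bound on $(\log\rho)_r$, and our threshold for $N=3$ is, up to rounding, that of \cite{Lei}.

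The step that we believe to be new is the pointwise treatment of the pressure in Lemma \ref{key} and \eqref{elem}. It removes the separate proofs of the lower bound: the Lagrangian estimates and the critical two-dimensional embedding of \cite{HMZ}, the comparison of shell masses in \cite{HM}, and the large-time argument needed in both. The effective velocity also shortens the higher-order theory, because its transport equation propagates the $H^3$ regularity of $\rho$.

\section{Global classical solutions away from vacuum}

The hypotheses of Theorem \ref{main} are in force throughout. Put
\[
m=N-1,\qquad\A\bu=\nabla\bu+(\alpha-1)(\dv\bu)I,\qquad k=\frac\gamma\alpha\rho^{\gamma-\alpha},\qquad h=\frac1\alpha\rho^{1-\alpha}.
\]
Since $(\dv\bu)^2\le N|\nabla\bu|^2$, we have
\begin{equation}\label{coer}
\A\bu:\nabla\bu\ge\nu|\nabla\bu|^2,\qquad\nu=1-N(1-\alpha)>0.
\end{equation}
For a radial field, $\nabla\bu$ is symmetric, with radial eigenvalue $u_r$ and $m$ tangential eigenvalues $u/r$. In particular $\nabla\dv\bu=\Delta\bu$. The momentum equation therefore reads
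\begin{equation}\label{mom}
\rho\dot\bu+\nabla\rho^\gamma=\dv(\rho^\alpha\A\bu),
\end{equation}
or, after division by $\alpha\rho^\alpha$,
\begin{equation}\label{heat}
h\bu_t-\Delta\bu=G(\rho,\bu):=(\A\bu-kI)\nabla\log\rho-h\,\bu\cdot\nabla\bu.
\end{equation}
Define the effective velocity by
\[
\bw=w\,\frac xr=\bu+\rho^{-1}\nabla\rho^\alpha .
\]
The continuity equation gives $(\rho^\alpha)_t+\dv(\rho^\alpha\bu)+(\alpha-1)\rho^\alpha\dv\bu=0$. The gradient of this identity is $\rho(\dot\bw-\dot\bu)+\dv(\rho^\alpha\A\bu)=0$. Adding \eqref{mom}, we obtain the BD equation
\begin{equation}\label{w}
\dot\bw=-\rho^{-1}\nabla\rho^\gamma=k(\bu-\bw).
\end{equation}

\subsection{Local existence}

The following lemma is proved in the Appendix.

\begin{lema}\label{local}
{\rm(i)} Radial data $(\rho_0,\bu_0)\in H^3\times(H^2\cap H^1_0)$ with $\min\rho_0>0$ generate a strong solution on an interval whose length depends only on an upper bound for $\norm{\rho_0}_{H^2}+\norm{\bu_0}_{H^2}+\norm{\rho_0^{-1}}_\infty$.

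{\rm(ii)} Strong solutions are unique.

{\rm(iii)} A strong solution on $[0,T]$ is classical on $[\tau,T]$ for every $\tau\in(0,T)$, and also for $\tau=0$ if $\bu_1\in H^1_0$.
\end{lema}

Let $[0,T^*)$ be the maximal interval of existence. Below, $c$ and $C$ are positive constants that depend only on $N,R,\alpha,\gamma$ and the data. They never depend on $t$, $T^*$ or the exponent $p$.

\subsection{Basic estimates}

Let $2\le p<\infty$. Test \eqref{mom} with $|u|^{p-2}\bu$, test \eqref{w} with $\rho|w|^{p-2}\bw$, and add. The radial and tangential eigenvalues of $\nabla(|u|^{p-2}\bu)$ are $(p-1)|u|^{p-2}u_r$ and $|u|^{p-2}u/r$. Hence
\begin{equation}\label{moment}
\frac1p\frac d{dt}\int\rho(|u|^p+|w|^p)+\int\rho^\alpha|u|^{p-2}Q_p
=\int\rho k\,(u-w)\big(|u|^{p-2}u+|w|^{p-2}w\big),
\end{equation}
where
\begin{equation}\label{Q}
Q_p=\alpha(p-1)u_r^2-mp(1-\alpha)\,u_r\frac ur+m\big(1-m(1-\alpha)\big)\frac{u^2}{r^2}.
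\end{equation}
The case $p=2$ is the sum of the energy and BD entropy identities.

\begin{prop}\label{energy}
Let $D(t)=\int\rho^\alpha|\nabla\bu|^2$. Then
\begin{equation}\label{en}
\sup_{t<T^*}\int\rho(u^2+w^2)+\int_0^{T^*}\Big(D+\int\rho k(u-w)^2\Big)dt\le C.
\end{equation}
\end{prop}

\begin{proof}
We have $Q_2=\A\bu:\nabla\bu\ge\nu|\nabla\bu|^2$. For $p=2$, the right side of \eqref{moment} equals
\[
-2\int\bu\cdot\nabla\rho^\gamma-\int\rho k(u-w)^2=-\frac2{\gamma-1}\frac d{dt}\int\rho^\gamma-\int\rho k(u-w)^2 .
\]
Integration in time gives \eqref{en}.
\end{proof}

The next lemma compares the pressure with the viscous damping at each point.

\begin{lema}\label{key}
For every $\kappa>0$ there is a constant $C_\kappa$ such that
\begin{equation}\label{point}
2ku^2\le\kappa\rho^{\alpha-1}\frac{u^2}{r^2}+C_\kappa D(t)\qquad\text{for }0<r\le R,\ 0\le t<T^*.
\end{equation}
\end{lema}

\begin{proof}
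By \eqref{en}, $\norm{\nabla\rho^{\alpha-1/2}}_2\le C\norm{\sqrt\rho\,(w-u)}_2\le C$. By conservation of mass, $\rho\le C$ at some radius in $[R/2,R]$. Integrating $(\rho^{\alpha-1/2})_r$ from that radius and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{radial}
\rho^{2\alpha-1}\le C\log\frac{2R}r\quad(N=2),\qquad\rho^{2\alpha-1}\le\frac Cr\quad(N=3).
\end{equation}

It suffices to prove \eqref{point} at points where $2k>\kappa\rho^{\alpha-1}r^{-2}$, that is, where
\begin{equation}\label{bad}
r^2\rho^{\gamma+1-2\alpha}>\frac{\alpha\kappa}{2\gamma}.
\end{equation}
In the rest of this proof the constants may depend on $\kappa$. Since $\gamma+1-2\alpha>0$, \eqref{bad} forces $\rho\ge c$. By \eqref{radial}, the left side of \eqref{bad} tends to zero as $r\to0$, uniformly in $t$. Indeed, it is at most $Cr$ for $N=2$, and at most $Cr^{(6\alpha-3-\gamma)/(2\alpha-1)}$ for $N=3$. So \eqref{bad} also forces $r\ge r_0$ for a fixed $r_0>0$.

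On $[r_0,R]$ we have $\rho\le C$ by \eqref{radial}, and hence $\rho u^2+\rho^{2\alpha}u_r^2\le C\rho^\alpha|\nabla\bu|^2$. Now $(\rho^\alpha u)_r=\rho(w-u)u+\rho^\alpha u_r$ and $u(R,t)=0$. The Cauchy--Schwarz inequality and \eqref{en} give
\[
\sup_{[r_0,R]}|\rho^\alpha u|\le\int_{r_0}^R\big(\rho|w-u||u|+\rho^\alpha|u_r|\big)dr\le CD^{1/2}.
\]
Thus, wherever \eqref{bad} holds, $c\le\rho\le C$ and $2ku^2\le CD$.
\end{proof}

\subsection{Uniform upper and lower bounds of the density}

\begin{prop}\label{density}
Let $p_*=1/(1-\alpha)\in(N,\infty]$. For $0\le t<T^*$,
\begin{equation}\label{dens}
\norm{\bu}_{p_*}+\norm{\nabla\log\rho}_{p_*}\le C,\qquad C^{-1}\le\rho\le C.
\end{equation}
\end{prop}

\begin{proof}
Take $p=p_*$ if $\alpha<1$, and any $p\in[2,\infty)$ if $\alpha=1$. In both cases, minimizing \eqref{Q} over $u_r$ gives
\[
Q_p\ge\kappa\frac{u^2}{r^2},\qquad\kappa=m-m^2(1-\alpha)\Big(1+\frac1{4\alpha^2}\Big).
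\]
The function $(1-\alpha)(1+\frac1{4\alpha^2})$ is strictly decreasing on $(0,1]$. It equals $1$ at $\alpha=\frac12$ and is less than $\frac12$ at $\alpha=0.677$. Hence $\kappa>0$.

Next, for all real $u$ and $w$,
\begin{equation}\label{elem}
(u-w)\big(|u|^{p-2}u+|w|^{p-2}w\big)\le2|u|^p .
\end{equation}
To see this, assume by symmetry that $u\ge0$. If $|w|\ge u$, the product is nonpositive. Otherwise both factors are nonnegative. They are at most $u$ and $2u^{p-1}$ when $w\ge0$, and at most $2u$ and $u^{p-1}$ when $w<0$.

Set $M=\int\rho(1+|u|^p+|w|^p)$. From \eqref{moment}, \eqref{elem} and Lemma \ref{key},
\[
\frac1pM'\le\int\rho|u|^{p-2}\Big(2ku^2-\kappa\rho^{\alpha-1}\frac{u^2}{r^2}\Big)\le CD\int\rho|u|^{p-2}\le CDM .
\]
Since $\bu$ and $\bw$ are bounded at $t=0$, Gronwall's inequality and \eqref{en} yield
\begin{equation}\label{M}
M(t)^{1/p}\le M(0)^{1/p}\exp\Big(C\int_0^{T^*}D\,dt\Big)\le C.
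\end{equation}

If $\alpha<1$, our choice of $p$ gives $\rho|w-u|^p=\alpha^p|\nabla\log\rho|^p$. If $\alpha=1$, then $\bw-\bu=\nabla\log\rho$, and we let $p\to\infty$ in \eqref{M} at fixed $t$. In either case $\norm{\nabla\log\rho}_{p_*}\le C$. As $p_*>N$, Morrey's inequality bounds the oscillation of $\log\rho$ on $\overline\Omega$. By conservation of mass, $\rho(\cdot,t)$ takes the value $\bar\rho$, so $C^{-1}\le\rho\le C$. The bound for $\bu$ now follows from \eqref{M}.
\end{proof}

\subsection{Higher-order estimates}

Let $q=\min\{p_*,4\}>N$ and $\Lambda=\norm{\nabla\bu}_2^2+\norm{\nabla\rho}_2^2$. By \eqref{en} and \eqref{dens},
\begin{equation}\label{start}
\norm{\bu}_q+\norm{\nabla\rho}_q\le C,\qquad\int_0^{T^*}\Lambda\,dt\le C.
\end{equation}
Since $H^1$ embeds compactly in $L^{2q/(q-2)}$, for every $\varepsilon>0$ we have
\begin{equation}\label{prod}
\norm{fg}_2\le\norm{f}_q\big(\varepsilon\norm{g}_{H^1}+C_\varepsilon\norm{g}_2\big).
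\end{equation}

\begin{prop}\label{H2}
The quantity $Y=\int(\rho|\bu_t|^2+\rho|\bw|^2+|\nabla\bu|^2)$ is comparable to $\norm{\bu}_{H^2}^2+\norm{\nabla\rho}_2^2$ and satisfies
\begin{equation}\label{Y}
Y\le C,\qquad Y'\le CY,\qquad\int_0^{T^*}\big(Y+\norm{\nabla\bu_t}_2^2\big)dt\le C.
\end{equation}
\end{prop}

\begin{proof}
The right side of \eqref{heat} satisfies
\begin{equation}\label{G}
|G|\le C(|\bu|+|\nabla\rho|)|\nabla\bu|+C|\nabla\rho|.
\end{equation}
By \eqref{start}, \eqref{prod} and $\norm{\bu}_{H^2}\le C\norm{\Delta\bu}_2$, it follows that $\norm{G}_2\le\varepsilon\norm{\Delta\bu}_2+C_\varepsilon\Lambda^{1/2}$. Hence \eqref{heat} shows that $\norm{\bu_t}_2^2+\Lambda$ and $\norm{\Delta\bu}_2^2+\Lambda$ are comparable. By Poincar\'e's inequality, $\norm{\bw}_2^2+\norm{\nabla\bu}_2^2$ is comparable to $\Lambda$. This proves the first assertion. Testing \eqref{heat} with $-h^{-1}\Delta\bu$ gives
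\begin{equation}\label{H1}
\frac d{dt}\norm{\nabla\bu}_2^2+c\norm{\Delta\bu}_2^2\le C\Lambda,
\end{equation}
and therefore $\int_0^{T^*}Y\,dt\le C$.

The function $Y$ is continuous at $t=0$, and the solution is classical for $t>0$. Differentiate \eqref{mom} in time and test with $\bu_t$. By \eqref{coer},
\[
\frac12\frac d{dt}\int\rho|\bu_t|^2+c\norm{\nabla\bu_t}_2^2
\le C\int\Big(|\rho_t||\bu_t||\dot\bu|+|\nabla\bu||\bu_t|^2+|\rho_t|(1+|\nabla\bu|)|\nabla\bu_t|\Big).
\]
The continuity equation, \eqref{start} and \eqref{prod} give $\norm{\rho_t}_q+\norm{\nabla\bu}_q+\norm{\dot\bu}_2\le CY^{1/2}$. Applying \eqref{prod} to the products $\rho_t\bu_t$, $|\nabla\bu|\bu_t$ and $\rho_t\nabla\bu$, we bound the right side by $C(Y^{1/2}+Y)\norm{\nabla\bu_t}_2$. Also $\frac d{dt}\int\rho|\bw|^2\le CY$ by \eqref{w}. Together with \eqref{H1}, these estimates give
\[
Y'+c\norm{\nabla\bu_t}_2^2\le CY(1+Y).
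\]
In particular $(\log(1+Y))'\le CY$. Since $Y$ is integrable, it is bounded, and \eqref{Y} follows.
\end{proof}

\begin{prop}\label{rhoH2}
For $0\le t<T^*$ we have $\norm{\nabla\rho}_\infty\le C$ and $\norm{\rho}_{H^2}\le Ce^{Ct}$.
\end{prop}

\begin{proof}
Proposition \ref{H2} gives $\norm{\bu}_\infty\le C$. Since $k>0$, integrating \eqref{w} along particle paths shows that $|\bw|$ never exceeds $\max\{\norm{\bw(0)}_\infty,\sup_t\norm{\bu}_\infty\}$. Hence
\begin{equation}\label{gradrho}
\nabla\rho=\alpha^{-1}\rho^{2-\alpha}(\bw-\bu)
\end{equation}
is bounded. The elliptic $L^q$ estimate for \eqref{heat}, with \eqref{G} and \eqref{start}, gives
\[
\norm{\bu}_{W^{2,q}}\le C\big(1+\norm{\bu_t}_q+\norm{\nabla\bu}_\infty\big).
\]
As $q>N$, we have $\norm{\nabla\bu}_\infty\le\varepsilon\norm{\bu}_{W^{2,q}}+C_\varepsilon\norm{\nabla\bu}_2$. Therefore $\norm{\nabla\bu}_\infty\le C(1+\norm{\nabla\bu_t}_2)$. Now take the gradient of \eqref{w} and test with $\nabla\bw$:
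\[
\frac d{dt}\norm{\nabla\bw}_2^2\le C\big(1+\norm{\nabla\bu}_\infty\big)\big(1+\norm{\nabla\bw}_2^2\big).
\]
By \eqref{Y} and Gronwall's inequality, $\norm{\nabla\bw}_2\le Ce^{Ct}$. The $H^2$ bound follows from \eqref{gradrho}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Suppose that $T^*<\infty$. Propositions \ref{density}--\ref{rhoH2} bound $\norm{\rho}_{H^2}+\norm{\bu}_{H^2}+\norm{\rho^{-1}}_\infty$ on $[0,T^*)$. Lemma \ref{local}(i), applied at a time close to $T^*$, extends the solution beyond $T^*$, which is a contradiction. Thus $T^*=\infty$. Uniqueness and the regularity statements follow from Lemma \ref{local} and Remark \ref{necessary}, and \eqref{bounds} is part of \eqref{dens}.

By \eqref{Y}, $Y(t)\le C\int_{t-1}^tY\,ds\to0$ as $t\to\infty$. Hence $\norm{\bu}_{H^2}+\norm{\nabla\rho}_2\to0$. Since $\nabla\rho$ is bounded,
\[
\norm{\rho-\bar\rho}_{C(\overline\Omega)}\le C\norm{\nabla\rho}_4\le C\norm{\nabla\rho}_2^{1/2}\to0 .
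\]
This proves \eqref{limit}.\qed

\section{Appendix}

We prove Lemma \ref{local} by the usual fixed point argument, in the spaces used by Valli \cite{Valli} for constant viscosities. We abbreviate $L^2(0,T;H^s)$ by $L^2H^s$, and similarly for other spaces. Two standard linear facts are needed.

\medskip
\noindent{\bf(T)} Let $\bv\in L^2(H^3\cap H^1_0)$, $b,g\in L^2H^2$ and $f_0\in H^2$. The problem $f_t+\bv\cdot\nabla f+bf=g$, $f(0)=f_0$, has exactly one solution in $L^\infty H^1$. It is given by integration along characteristics, lies in $CH^2$, and satisfies
\[
\norm{f}_{L^\infty H^2}\le\big(\norm{f_0}_{H^2}+\norm{g}_{L^1H^2}\big)\exp\big(C\norm{\bv}_{L^1H^3}+C\norm{b}_{L^1H^2}\big).
\]

\noindent{\bf(P)} Let $h\in CH^2$ satisfy $\min h>0$ and $h_t\in L^\infty H^1$. For $z_0\in L^2$ and $g\in L^2H^{-1}$, the problem $(hz)_t-\Delta z=g$, $z(0)=z_0$, has exactly one solution $z\in CL^2\cap L^2H^1_0$, and
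\begin{equation}\label{linen}
\frac d{dt}\int h|z|^2+2\norm{\nabla z}_2^2=2\langle g,z\rangle-\int h_t|z|^2 .
\end{equation}
If $z_0\in H^1_0$ and $g\in L^2L^2$, then $z\in CH^1_0\cap L^2H^2$ and $z_t\in L^2L^2$.

\medskip
After division by $h$, the first part of (P) is Lions' theorem \cite[Theorem 10.9]{Brezis}. The second part follows by testing the Galerkin equations, in the basis of Dirichlet eigenfunctions, with $-\Delta z$. By uniqueness and $O(N)$-invariance, both problems preserve radial symmetry.

\begin{proof}[Proof of Lemma \ref{local}]
(i) Let $C_0$ denote constants that depend only on the stated bound for the data. The constants $C_K$ may also depend on a number $K$, chosen below. For $T\le1$, let $\mathcal B$ be the set of radial fields $\bv$ with $\bv|_{\partial\Omega}=0$, $\bv(0)=\bu_0$ and
\[
\norm{\bv}_X:=\norm{\bv}_{L^\infty H^2}+\norm{\bv}_{L^2H^3}+\norm{\bv_t}_{L^\infty L^2}+\norm{\bv_t}_{L^2H^1}\le K.
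\]
This set is convex, and it is compact in $CH^1$. For $K\ge C_0$ it contains the Dirichlet heat flow of $\bu_0$.

Given $\bv\in\mathcal B$, solve $\rho_t+\dv(\rho\bv)=0$, $\rho(0)=\rho_0$, by (T). If $K\sqrt T\le1$, then
\[
\norm{\rho}_{H^2}+\norm{\rho^{-1}}_\infty\le C_0,\qquad\norm{\rho_t}_{H^1}\le C_K.
\]
Each component of $G=G(\rho,\bv)$ is a linear combination of terms $\beta$ and $\beta\,\partial_iv_j$, where $\beta$ is a component of $\nabla\log\rho$, $k\nabla\log\rho$ or $h\bv$. These coefficients satisfy $\norm{\beta}_{H^1}+\norm{\beta_t}_2\le C_K$. By H\"older's inequality, with one integration by parts in the term $\beta\,\partial_i\partial_tv_j$,
\[
\norm{G}_{H^1}+\norm{G_t}_{H^{-1}}\le C_K\big(1+\norm{\bv}_{W^{2,4}}+\norm{\bv_t}_4\big).
\]
Since $\norm{f}_4\le C\norm{f}_2^{1/4}\norm{f}_{H^1}^{3/4}$, we obtain, for small $T$,
\[
\norm{G}_{L^2H^1}+\norm{G_t}_{L^2H^{-1}}\le C_KT^{1/8}\le1 .
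\]

Use (P) to solve $(h\bz)_t-\Delta\bz=G_t$ with $\bz(0)=\bu_1$. Then $\bu=\bu_0+\int_0^t\bz\,ds$ solves $h\bu_t-\Delta\bu=G$. Since $|\int h_t|\bz|^2|\le C_K\norm{\bz}_2\norm{\nabla\bz}_2$, identity \eqref{linen} gives
\[
\norm{\bu_t}_{L^\infty L^2}+\norm{\bu_t}_{L^2H^1}\le C_0e^{C_KT}.
\]
Elliptic regularity gives the same bound for $\norm{\bu}_{L^2H^3}$. We also have the interpolation inequality
\[
\norm{\bu}_{L^\infty H^2}\le C\big(\norm{\bu_0}_{H^2}+\norm{\bu}_{L^2H^3}+\norm{\bu_t}_{L^2H^1}\big),
\]
with $C$ independent of $T$. Hence $\norm{\bu}_X\le C_0e^{C_KT}$. Choose $K=2C_0$ and then $T$ small. The map $\bv\mapsto\bu$ now sends $\mathcal B$ into itself.

This map is continuous in $CH^1$. Indeed, if $\bv_n\to\bv$, then $(\rho_n,\bu_n)$ is precompact in $CH^1$, and every limit point solves the two linear problems associated with $\bv$, whose solutions are unique. Schauder's theorem gives a fixed point, which solves \eqref{NS}--\eqref{IB} with $\rho,\bu\in CH^2$.

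Finally, $\bw\in CH^1$ solves \eqref{w}, with $k,k\bu\in CH^2$ and $\bw(0)\in H^2$. By (T), $\bw\in CH^2$, and \eqref{gradrho} gives $\rho\in CH^3$.

(ii) Let $(\rho,\bu)$ and $(\tilde\rho,\tilde\bu)$ be strong solutions with the same data. Put $\sigma=\rho-\tilde\rho$, $\bz=\bu-\tilde\bu$ and $\mathbf a=\tilde\bu_t+\tilde\bu\cdot\nabla\tilde\bu$. Then $\sigma_t+\dv(\sigma\bu+\tilde\rho\bz)=0$ and
\[
\rho\dot\bz-\dv(\rho^\alpha\A\bz)=-\sigma\mathbf a-\rho\bz\cdot\nabla\tilde\bu+\dv\big((\rho^\alpha-\tilde\rho^\alpha)\A\tilde\bu\big)-\nabla(\rho^\gamma-\tilde\rho^\gamma).
\]
Test these equations with $\sigma$ and $\bz$, and absorb $\norm{\nabla\bz}_2$ by \eqref{coer}. With $C$ depending on the two solutions, we get
\[
\frac d{dt}\int(\sigma^2+\rho|\bz|^2)\le C\big(1+\norm{\nabla\bu}_\infty^2+\norm{\nabla\tilde\bu}_\infty^2+\norm{\mathbf a}_4^2\big)\int(\sigma^2+\rho|\bz|^2).
\]
The coefficient is integrable in time, so $\sigma=0$ and $\bz=0$.

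(iii) For a strong solution, the coefficients $\beta$ above satisfy $\beta\in CH^2$ and $\beta_t\in CL^2$. Since $\nabla\bu\in CH^1\cap L^2H^2$ and $\nabla\bu_t\in L^2L^2$, it follows that
\[
G\in CH^1\cap L^2H^2,\qquad G_t\in L^2L^2 .
\]
We have $\bu_t(\tau)\in H^1_0$ for almost every $\tau$, and for $\tau=0$ if $\bu_1\in H^1_0$. For such a $\tau$, apply (P) to $(h\bu_t)_t-\Delta\bu_t=G_t$ on $[\tau,T]$. On this interval we obtain $\bu_t\in CH^1_0\cap L^2H^2$ and $\bu_{tt}\in L^2L^2$. Then $\Delta\bu=h\bu_t-G$ gives $\bu\in CH^3\cap L^2H^4$, and $\rho_t=-\dv(\rho\bu)\in CH^2$.
\end{proof}

\end{document}
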